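\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}

\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{excision}{Excision Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of the nilpotence conjecture]{A short proof of the
nilpotence conjecture\\ for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We deduce Gubeladze's nilpotence conjecture from excision and Quillen's
homotopy invariance, by one Tor computation and a Euclidean algorithm. The
argument covers all regular coefficient rings at once, in particular all fields
of characteristic 0.
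\end{abstract}

\maketitle

\section{The statement}\label{statement}

Fix a commutative noetherian regular ring $R$ and a sequence
$\cc=(c_1,c_2,\dots)$ of integers $\geq2$. Put $n_0=1$ and
$n_j=c_1\cdots c_j$. Our monoids are commutative, cancellative and torsion
free. They are written additively, and $X^m\in R[M]$ is the monomial of
$m\in M$. For a natural number $n$, the substitution $X^m\mapsto X^{nm}$ induces
an endomorphism $n_*$ of $K_i(R[M])$. Gubeladze's \emph{nilpotence conjecture}
is the following assertion.

\begin{theorem}\label{main}
If $M$ has no nontrivial units, $i\geq0$ and $x\in K_i(R[M])$, then
$(n_j)_*(x)\in K_i(R)$ for all sufficiently large $j$.
\end{theorem}

For fields of characteristic 0 this is the main result of \cite{G3}. That note
uses Galois descent and Witt vectors to pass to finite field extensions, and
rests on the pyramidal descent and the Hochschild homology computations of
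\cite{G1,G2}. Regular $\QQ$-algebras are treated in \cite{G4}. Corti\~nas,
Haesemeyer, Walker and Weibel found a second proof in characteristic 0, based on
$cdh$ descent and cyclic homology \cite{C1}. Adding topological cyclic homology,
they went on to prove the theorem for all regular rings \cite{C2,C3}.

The proof below needs none of these tools. It works with monoid rings and their
quotients only, and takes three general facts from $K$-theory. Writing $K$ for
the nonconnective $K$-theory spectrum, they are: $K$ commutes with filtered
colimits; $K(A)\to K(A[T])$ is an equivalence for every regular noetherian ring
$A$ (\cite[\S6]{Q}, the negative groups being zero); and the excision theorem
stated in Section \ref{faces}.

A finitely generated monoid is called \emph{affine}. Let $U(M)$ be the group of
units of $M$, let $\gp(M)$ be its group of differences, and put
$$
M^\cc=\bigcup_j n_j^{-1}M\subset\RR\otimes\gp(M).
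$$

\begin{proposition}\label{units}
For every affine monoid $M$ the map $K(R[U(M)^\cc])\to K(R[M^\cc])$ is an
equivalence.
\end{proposition}

This implies Theorem \ref{main}. Indeed, $x$ comes from an affine submonoid, so
we may assume that $M$ is affine. Then the image of $x$ in $K_i(R[M^\cc])$ equals
that of some $x_0\in K_i(R)$. Hence $x-x_0$ vanishes in $K_i(R[n_j^{-1}M])$ for
large $j$. The inclusion $M\subset n_j^{-1}M$ is isomorphic to multiplication by
$n_j$ on $M$, so $(n_j)_*(x)=x_0$.

Section \ref{faces} reduces Proposition \ref{units} to the interior of the cone
of $M$. This reduction is due in substance to Gubeladze \cite[\S3]{G1}. The new
step is in Section \ref{mv}: the interiors satisfy a Mayer--Vietoris property
when an element or its negative is adjoined to $M$. Section \ref{proof} iterates
this step until the monoid is the product of a group and a free monoid.

\section{Excision along the faces}\label{faces}

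We use Tamme's form \cite[Theorem 2 and the example following it]{T} of the
excision theorem of Suslin and Wodzicki \cite{SW,S}. It holds for arbitrary
rings, and is derived in \cite{T} from the Thomason--Neeman localization
theorem.

\begin{excision}
Consider a commutative square of rings
$$
\xymatrix{A\ar[r]\ar[d]&A'\ar[d]\\ B\ar[r]&B'}
$$
whose associated sequence $0\to A\to A'\oplus B\to B'\to0$ is exact. Suppose
that the multiplication $A'\otimes_AA'\to A'$ is bijective and that
$\Tor_p^A(A',A')=0$ for $p>0$. Then $K$ takes the square to a homotopy cartesian
square.
\end{excision}

Let $M$ be an affine monoid. A \emph{face} of $M$ is its intersection with a
face of the cone $\RR_+M$, and is again an affine monoid. The smallest face is
$U(M)$, and no other face is a group. Let $C(M)$ be the interior of $\RR_+M$ in
$\RR\otimes\gp(M)$. It contains $0$ if and only if $M$ is a group. If $M$ is not
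a group, we put
$$
I(M)=\bigoplus_{u\in C(M)\cap\gp(M)^\cc}RX^u,\qquad
\Lambda(M)=R\oplus I(M).
$$
Thus $\Lambda(M)$ is a subring of $R[\gp(M)^\cc]$ and $I(M)$ is an ideal of
$\Lambda(M)$. Call $M$ \emph{good} if it is a group or if
$K(R)\to K(\Lambda(M))$ is an equivalence.

\begin{lemma}\label{interior}
Let $M$ be an affine monoid which is not a group.
\begin{itemize}
\item[(a)] $C(M)\cap\gp(M)^\cc\subset M^\cc$.
\item[(b)] For any $b\in C(M)\cap\gp(M)$, the ideal $I(M)$ is the increasing
union of the ideals $X^{b/n_j}\Lambda(M)$. It is flat over $\Lambda(M)$, and
$I(M)^2=I(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that $ku\in M$ for $u\in C(M)\cap\gp(M)$ and all large
integers $k$. Let $v_1,\dots,v_s$ generate $M$. We can write
$u=\sum q_iv_i=\sum p_iv_i$ with positive rational $q_i$ and integral $p_i$. Let
$d$ be a common denominator of the $q_i$, and write $k=dl+r$ with $0\leq r<d$.
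For large $k$, the coefficients in $ku=\sum(dlq_i+rp_i)v_i$ are positive
integers.

(b) The ideals increase because $b/n_j-b/n_{j+1}\in C(M)$. Since $C(M)$ is open,
every $u\in C(M)$ satisfies $u-b/n_j\in C(M)$ for large $j$. So the union is
$I(M)$, and $I(M)^2=I(M)$. Each $X^{b/n_j}\Lambda(M)$ is free of rank one, which
gives flatness.
\end{proof}

\begin{lemma}\label{filtration}
Let $M$ be an affine monoid whose proper faces are good. Then $M$ is good if and
only if $K(R[U(M)^\cc])\to K(R[M^\cc])$ is an equivalence.
\end{lemma}

\begin{proof}
For a group both conditions hold. Otherwise, list the faces as
$M=F_1,F_2,\dots,F_t=U(M)$ in order of nonincreasing rank. The cone $\RR_+M$ is
the disjoint union of the $C(F_k)$, so Lemma \ref{interior}(a) gives
$$
R[M^\cc]=I(F_1)\oplus\dots\oplus I(F_{t-1})\oplus R[U(M)^\cc].
$$
Adding a point of $\RR_+M$ to a point of $C(F_k)$ gives a point of $C(F)$ for
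some face $F\supset F_k$. Hence, for $0\leq k<t$, the first $k$ summands form an
ideal. Let $A_k$ be the quotient by this ideal, so that $A_0=R[M^\cc]$ and
$A_{t-1}=R[U(M)^\cc]$. For $1\leq k<t$ consider the square
$$
\xymatrix{\Lambda(F_k)\ar[r]\ar[d]&R\ar[d]\\ A_{k-1}\ar[r]&A_k.}
$$
Both rows are surjective with kernel $I(F_k)$. This ideal of $\Lambda(F_k)$ is
flat and idempotent, so $\Tor_p^{\Lambda(F_k)}(R,R)=0$ for $p>0$, and the
Excision Theorem applies. It shows that $K(A_{k-1})\to K(A_k)$ is an equivalence
if and only if $F_k$ is good. By hypothesis this is so for $k>1$. Thus $M=F_1$
is good if and only if $K(A_0)\to K(A_{t-1})$ is an equivalence. The latter map
is left inverse to the map in the statement.
\end{proof}

\section{A Mayer--Vietoris square}\label{mv}

For an affine monoid $M$ and an element $v\in\gp(M)$ put
$$
M_+=M+\ZZ_+v,\qquad M_-=M+\ZZ_+(-v),\qquad M_0=M+\ZZ v.
$$
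Geometrically, these are the two charts of the blow-up of an ideal generated by
two monomials, and their intersection. Toric schemes with two charts already
occur in \cite{G1}. The closest antecedent of the next lemma is Vaintrob's
observation that almost modules on infinite root covers are insensitive to toric
blow-ups \cite{V}. Killing a Tor group by all roots of an element is a device
from almost ring theory; compare the treatment of perfect rings in \cite{BS}. No
result of these papers is needed in the proof.

\begin{lemma}\label{cut}
If $M_+$, $M_-$ and $M_0$ are good, then so is $M$.
\end{lemma}

\begin{proof}
We may assume that $M$ is not a group. Write $C,I,\Lambda$ for
$C(M),I(M),\Lambda(M)$, and use subscripts for the other three monoids. All four
monoids have the same group of differences, and
$$
C_+=C+\RR_+v,\qquad C_-=C-\RR_+v,\qquad C_0=C+\RR v.
$$
If $0\in C_0$, then $v\in C$ or $-v\in C$. In that case $C$ equals $C_+$ or
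$C_-$, so $\Lambda$ equals $\Lambda_+$ or $\Lambda_-$, and we are done. Assume
therefore that $0\notin C_0$, so that none of the four monoids is a group.

Clearly $C_+\cup C_-=C_0$, and $C_+\cap C_-=C$ by convexity. Comparing monomial
bases, we see that $0\to\Lambda\to\Lambda_+\oplus\Lambda_-\to\Lambda_0\to0$ is
exact and that
$$
Q:=\Lambda_+/\Lambda=I_+/I=I_0/I_-.
$$
We claim that
\begin{equation}\label{tor}
\Tor_p^\Lambda(Q,\Lambda_+)=0\quad\text{for all }p\geq0.
\end{equation}
Granting this, the long exact sequence of Tor shows that
$\Lambda_+\otimes_\Lambda\Lambda_+=\Lambda_+$ and
$\Tor_p^\Lambda(\Lambda_+,\Lambda_+)=0$ for $p>0$. By the Excision Theorem the
square
$$
\xymatrix{K(\Lambda)\ar[r]\ar[d]&K(\Lambda_+)\ar[d]\\
K(\Lambda_-)\ar[r]&K(\Lambda_0)}
$$
is homotopy cartesian. The compatible maps from $K(R)$ to three of its corners
are equivalences, and hence so is $K(R)\to K(\Lambda)$.

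It remains to prove (\ref{tor}). Put $H=\Tor_p^\Lambda(Q,\Lambda_+)$. Choose
$b\in C\cap\gp(M)$ with $b+v\in C$; a large multiple of any point of
$C\cap\gp(M)$ will do. Lemma \ref{interior}(b), applied to $M$ and to $M_+$,
gives
$$
I\otimes_\Lambda\Lambda_+=\bigcup_jX^{b/n_j}\Lambda_+=I_+.
$$
Consequently the multiplication $I\otimes_\Lambda Q\to Q$ is bijective. As $I$
is flat, the functor $I\otimes_\Lambda-$ can be moved into either argument of
Tor. The first argument shows that the multiplication $I\otimes_\Lambda H\to H$
is bijective, and the second identifies $I\otimes_\Lambda H$. We obtain
$$
H=IH\qquad\text{and}\qquad H\cong\Tor_p^\Lambda(I_0/I_-,\,I_+).
$$

Fix $j$ and put $y=X^{b/n_j}$, $z=X^{v/n_j}$. Both $y$ and $yz$ belong to
$\Lambda$. Multiplication by $z^{-1}$ on $I_0/I_-$ induces an endomorphism
$\lambda$ of $H$, and multiplication by $z$ on $I_+$ induces an endomorphism
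$\mu$ of $H$. They are $\Lambda$-linear and commute. An element of $\Lambda$
acts on $H$ in the same way through either argument of Tor. Hence $y\mu=yz$ and
$(yz)\lambda=y$ as operators on $H$, and therefore
$$
y\mu\lambda=y.
$$
On the other hand, if $u\in C_0$ then $u-kv/n_j\in C_-$ for large $k$. So
$I_0/I_-$ is the increasing union of the kernels of the powers of $z^{-1}$.
Since Tor commutes with filtered colimits, each $h\in H$ is killed by some power
$\lambda^k$. Then
$$
yh=y\mu^k\lambda^kh=0.
$$
The elements $y=X^{b/n_j}$, $j\geq0$, generate $I$. Thus $H=IH=0$.
\end{proof}

\section{Proof of Proposition \ref{units}}\label{proof}

By Lemma \ref{filtration} it is enough to show that every affine monoid $M$ is
good. We use a Euclidean algorithm of the kind familiar from the
principalization of monomial ideals \cite{Go}. Write
$$
M=G+\ZZ_+v_1+\dots+\ZZ_+v_s,
$$
where $G$ is a subgroup of $M$, and argue by induction on $s$. If $s=0$, then
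$M$ is a group. Let $s>0$, and call a nonzero vector $a\in\ZZ^s$ a
\emph{relation} if $\sum a_iv_i\in G$.

Suppose first that there is no relation. Then $M\cong G\times\ZZ_+^s$ and
$U(M)=G$. The proper faces have the form $G\times\ZZ_+^{s'}$ with $s'<s$, so they
are good. Each $R[n_j^{-1}M]$ is a polynomial ring over $R[n_j^{-1}G]$, which is
a Laurent polynomial ring over $R$ and hence regular. Homotopy invariance and
passage to the colimit show that $K(R[G^\cc])\to K(R[M^\cc])$ is an equivalence.
So $M$ is good by Lemma \ref{filtration}.

Now suppose that there is a relation $a$. Keeping $s$ fixed, we make a second
induction, on the lexicographically ordered pair
$$
\delta(a)=\bigl(\max a-\min a,\ \#\{i\ :\ a_i=\max a\text{ or }a_i=\min a\}\bigr).
$$
If no two entries of $a$ have opposite signs, then any $v_i$ with $a_i\neq0$ is
a unit of $M$. Replacing $G$ by $G+\ZZ v_i$ lowers $s$, so $M$ is good.

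Otherwise, renumber so that $a_1=\max a>0$ and $a_2=\min a<0$, and put
$v=v_1-v_2$. The monoid $M_0$ is generated by the group $G+\ZZ v$ and
$v_2,\dots,v_s$, so it is good by the induction on $s$. The monoids $M_+$ and
$M_-$ are generated by $G$ and $s$ further elements, as follows:
$$
\begin{array}{c|c|c}
&\text{generators}&\text{relation}\\ \hline
M_+&v,\ v_2,\ v_3,\dots,v_s&(a_1,\ a_1+a_2,\ a_3,\dots,a_s)\\
M_-&v_1,\ -v,\ v_3,\dots,v_s&(a_1+a_2,\ a_2,\ a_3,\dots,a_s)
\end{array}
$$
In each row one extreme entry of $a$ has been replaced by $a_1+a_2$, which lies
strictly between $\min a$ and $\max a$. Hence $\delta$ has decreased, and $M_+$
and $M_-$ are good. By Lemma \ref{cut}, so is $M$. \qed

\begin{remark}
Regularity was used only to know that
$K(R[\ZZ^e])\to K(R[\ZZ^e][T_1,\dots,T_s])$ is an equivalence for all $e$ and
$s$. By the Fundamental Theorem of $K$-theory, this holds whenever $R$ is
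$K$-regular, that is, $K(R)\to K(R[T_1,\dots,T_s])$ is an equivalence for all
$s$. Commutativity is not essential either, since the hypotheses of the Excision
Theorem for our squares follow from the case $R=\ZZ$ by base change. So Theorem
\ref{main} holds for every associative $K$-regular ring, without the additional
hypotheses imposed on such rings in \cite{C3}.
\end{remark}

\end{document}
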